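\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Two formulas for the kite of a constellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a finite \emph{constellation} of points infinitely near a smooth
point of a complex surface. By a theorem of Popescu-Pampu, its \emph{Enriques
diagram} and its weighted \emph{dual graph} both sit, with their decorations,
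in a two-dimensional complex called its \emph{kite}. We deduce the whole
theorem from two formulas. The first, which is classical, writes minus the
intersection form as a sum of squares. There is one square for each piece of
the kite, and expanding them gives the dual graph with its weights. The second
says that each inner rope of the kite is, as a vector, half of the vertex
representing the indirect predecessor. It gives the straight segments of the
Enriques diagram.
\end{abstract}

\maketitle

\section{Introduction}

Infinitely near points entered the study of plane curves with Max Noether
\cite{N75}. The centres of a sequence of blow-ups over a smooth point of a
surface form a \emph{constellation}, in the terminology of Campillo,
Gonzalez-Sprinberg and Lejeune-Jalabert \cite{CGL96}. Two decorated trees are
in common use to describe it. The \emph{Enriques diagram} (see \cite{EC18} and
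\cite{CA00}) records the genealogy of the centres, using curved and straight
edges. The \emph{dual graph} records the intersection numbers of the
exceptional curves on the last surface.

Popescu-Pampu \cite{PP11} placed both trees in one space, the \emph{kite},
made of triangular sails and of ropes. His main theorem
\cite[Th\'eor\`eme 6.2]{PP11} says that \emph{the ropes form the Enriques
diagram, whose straight segments become actual line segments, while the lateral
sides of the sail form the dual graph, whose weights count the pieces around
each vertex}.

The proof indicated there is a recursion on the blow-ups. To carry it out, one
compares the changes of the two decorated trees with that of the kite, for a
free centre and for a satellite centre. Alignment is recognized by orienting
the sails, distinguishing left sides from right sides, and using a criterion on
sequences of triangles which turn the same way \cite[Proposition 5.4]{PP11}.
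This criterion has then to be matched with Enriques' rule. Later, Garc\'ia
Barroso, Gonz\'alez P\'erez and Popescu-Pampu embedded the two trees in
\emph{lotuses}, built either from toric modifications
\cite[Theorem 1.5.29]{GGP20} or from constellations of crosses (see
\cite[Proposition 6.2]{GGP25} for the dual graph). Lotuses depend on auxiliary
curves and have no ropes. They are presented as records of the evolution of the
dual graph during the blow-ups (see also \cite{PP26}).

In this article I prove the original statement, affine part included
(Theorem \ref{main}), without following the evolution of any graph. Write
$A\to B$ when $A$ is proximate to $B$, and let $I(A)$, $T(A)$ be the two points
of the kite which represent $A$. The proof consists in reading the formulas
\[
 -\Big(\sum_A x_AE_A\Big)^2=\sum_A\Big(x_A-\sum_{B:\,A\to B}x_B\Big)^2,
 \qquad I(A)-I(B)=\tfrac12\,T(C).
\]
In the first one, the $E_A$ are the exceptional curves. A single comparison of
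coefficients, with no separate argument for free and satellite centres, yields
the weights of the dual graph, its edges, and the fact that the sails can be
glued as prescribed. In the second one, $A$ is a satellite with direct
predecessor $B$ and indirect predecessor $C$. So \emph{the direction of a rope
is the indirect predecessor}, which is exactly Enriques' rule. Orientations,
the turning criterion, auxiliary curves and toric geometry are not needed. The
blow-ups enter only through the telescoping sum which proves the first formula.

That formula is not new: it is the factorization of the intersection matrix
through Du Val's proximity matrix. My contribution is to read it on the pieces
of the kite, and to replace the turning criterion by the second formula. The
antecedents of these two steps are given in Remarks \ref{credit1} and
\ref{credit2}.

Sections \ref{const}--\ref{affine} contain all the definitions and the reading
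of the first formula. The theorem is stated and proved in Section \ref{trees}.
No result of \cite{PP11} is used.

\section{Constellations and their two trees}\label{const}

In this section I fix the vocabulary of \emph{proximity}, I define the two
trees, and I write minus the intersection form as a sum of squares.
\medskip

Let $(S,O)$ be a germ of smooth complex analytic surface. A finite
\textbf{constellation} $\cC$ is the set of centres of a finite sequence of
point blow-ups, the first centre being $O$ and the others lying over $O$. The
words \emph{earlier} and \emph{later} refer to this sequence. For $A\in\cC$,
the curve created by blowing up $A$ and all its strict transforms are denoted
by $E_A$. These curves are smooth and compact, and their union has normal
crossings.

The point $A$ is \textbf{proximate} to $B$, written $A\to B$, if it lies on
$E_B$ at the moment when it is blown up. A point $A\ne O$ is proximate to one
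or to two points, and is accordingly called \textbf{free} or
\textbf{satellite}. The latest of these points is its \textbf{direct
predecessor} $p_D(A)$. For a satellite, the other one is its \textbf{indirect
predecessor} $p_I(A)$.

\begin{definition}\label{twotrees}
The \textbf{Enriques diagram} $\cE(\cC)$ is the tree on the set $\cC$, rooted
at $O$, with an edge from $p_D(A)$ to $A$ for each $A\neq O$. This edge is
\textbf{curved} for $A$ free and \textbf{straight} for $A$ satellite. Two
successive straight edges, ending at $A$ and $A'$, \textbf{go straight on} if
$p_I(A)=p_I(A')$. A \textbf{straight segment} is a path of straight edges in
which any two consecutive edges go straight on.

The \textbf{dual graph} $\cD(\cC)$ also has vertex set $\cC$. The vertex $B$
has weight $E_B^2$, and two vertices $B\neq C$ are joined by $E_B\cdot E_C$
edges, these numbers being computed on the last surface.
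\end{definition}

Enriques' remaining drawing rules, such as the tangency of a straight edge to
the curved edge before it, add no information to these data.

I use the following standard properties of the blow-up
$\pi:\Sigma'\to\Sigma$ of a point $A$ of a smooth surface. If $D$ is a divisor
with compact support on $\Sigma$, with multiplicity $m$ at $A$ and strict
transform $\widetilde D$, then
\begin{equation}\label{blowup}
 \pi^*D=\widetilde D+mE_A,\qquad (\pi^*D)^2=D^2,\qquad
 \pi^*D\cdot E_A=0,\qquad E_A^2=-1.
\end{equation}
See \cite[Propositions V.3.2 and V.3.6]{H77}, and \cite[Section 2]{GGP25} for
the analytic setting.

\begin{lemma}\label{squares}
For all integers $(x_A)_{A\in\cC}$, one has on the last surface
\[
 -\Big(\sum_{A\in\cC}x_AE_A\Big)^2=\sum_{A\in\cC}\ell_A^2,
 \qquad\text{where}\quad \ell_A:=x_A-\sum_{B:\,A\to B}x_B .
\]
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the sums $\sum x_BE_B$ over the curves which exist just
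before and just after the blow-up $\pi$ of $A$. The multiplicity of $D$ at $A$
is $\sum_{B:\,A\to B}x_B$. By \eqref{blowup}, $D'=\pi^*D+\ell_AE_A$, and
therefore $D^2-D'^2=\ell_A^2$. Sum over $A$, the first $D$ being zero.
\end{proof}

\section{The sail and the kite}\label{sails}

In this section I describe the \emph{sail} of a constellation by listing its
pieces, I read Lemma \ref{squares} on them, and I add the \emph{ropes}.
\medskip

\begin{definition}\label{defsail}
The \textbf{sail} (\emph{voilure}) $\cV(\cC)$ is the simplicial complex with a
\textbf{full} vertex $T(A)$ for each $A\in\cC$, a further vertex $I(A)$ when
$A$ is $O$ or is free, and one maximal simplex, or \textbf{piece}, $v(A)$ for
each $A\in\cC$:
\begin{itemize}
\item the \textbf{axis} $[I(O),T(O)]$, if $A=O$;
\item the \textbf{half-sail} $[I(A),T(p_D(A)),T(A)]$, if $A$ is free;
\item the \textbf{simple sail} $[T(p_I(A)),T(p_D(A)),T(A)]$, if $A$ is a
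satellite. Its side opposite to $T(A)$ is its \textbf{base}, and $I(A)$ denotes
the midpoint of this base.
\end{itemize}
In all cases $I(A)$ is the \textbf{starred point} of $v(A)$, $T(A)$ is its
\textbf{terminal vertex}, and the $T(B)$ with $A\to B$ are its \textbf{base
vertices}. The \textbf{lateral sides of a piece} join its terminal vertex to
its base vertices. Those which are not the base of any piece are the
\textbf{lateral sides of the sail}.
\end{definition}

\begin{proposition}\label{count}
Let $B\ne C$ be points of $\cC$.
\begin{enumerate}
\item The number $E_B\cdot E_C$ is $1$ if $[T(B),T(C)]$ is a lateral side of
the sail, and $0$ otherwise.
\item For every $A\in\cC$, the number of pieces containing $T(A)$ is $-E_A^2$.
\item The base of a simple sail $v(A)$ is a lateral side of $v(p_D(A))$, and it
lies in no third piece.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $\ell_A$ involves exactly the full vertices of $v(A)$, with the sign
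$+$ at the terminal vertex and the sign $-$ at the base vertices. Hence
$\ell_A^2$ is the sum of a term $x_B^2$ for each full vertex $T(B)$ of $v(A)$,
a term $-2x_Bx_C$ for each lateral side $[T(B),T(C)]$ of $v(A)$, and a term
$+2x_Bx_C$ if $[T(B),T(C)]$ is its base.

Compare coefficients in Lemma \ref{squares}. The square terms give (2). The
mixed terms give
\[
 E_B\cdot E_C=\lambda-\beta,
\]
where $\lambda$ and $\beta$ count the pieces having $[T(B),T(C)]$ as a lateral
side and as a base, respectively. If $B$ is the later of the two points, only
$v(B)$ can be counted by $\lambda$, so $\lambda\le1$. As $E_B\cdot E_C\geq0$,
the pair $(\lambda,\beta)$ is $(0,0)$, $(1,0)$ or $(1,1)$. This gives (1) and
(3).
\end{proof}

Add the pieces in the order of the blow-ups. Each one meets the earlier ones
along the face spanned by its base vertices, since its other vertices are new.
So a half-sail is attached at a full vertex and, by (3), a simple sail is
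attached along a lateral side not used before. These are the gluing rules of
\cite[Sections 4 and 6]{PP11}, and $\cV(\cC)$ is the complex constructed there.

The \textbf{complete sails} are the closures of the connected components of
$\cV(\cC)$ with its vertices removed. One of them is the axis. Each of the
others consists of a half-sail and of the simple sails attached successively to
it. Distinct complete sails share only full vertices.

\begin{definition}\label{defkite}
Each piece $v(A)$ other than the axis has a \textbf{rope} $r(A)$, ending at
$I(A)$.
\begin{itemize}
\item A half-sail has a \textbf{free rope}. It is a new segment, attached by
its ends only. It starts at the starred point of the piece whose terminal
vertex is the base vertex of $v(A)$.
\item A simple sail has a \textbf{satellite rope}. It is a line segment of the
triangle to which $v(A)$ is attached, and it starts at the starred point of
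that triangle.
\end{itemize}
The union of the ropes and of $I(O)$ is the \textbf{cordage}. Together with the
sail, it forms the \textbf{kite} $\mathcal{KV}(\cC)$.
\end{definition}

\begin{remark}\label{credit1}
The matrix of the forms $\ell_A$ is the proximity matrix, which goes back to Du
Val \cite{DV36}; see \cite[Chapter 4]{CA00} and \cite[Remark 2.1]{CGM08}. That
proximity can be read on the edges of a lotus is explained in \cite{GGP20} and
\cite{GGP25}. A signed incidence matrix between the vertices and the triangles
of a triangulated polygon was used by N\'emethi and Popescu-Pampu \cite{NP10}
in their study of cyclic quotient singularities.
\end{remark}

\section{The affine realization of a complete sail}\label{affine}

In this section I recall from \cite[Section 5]{PP11} how a complete sail is
laid in the plane, and I check that this is an embedding.
\medskip

The \textbf{petal} of a basis $(u,w)$ of $\Z^2$ is the triangle with base
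$[u,w]$ and apex $u+w$. Its two \emph{children} are the petals of $(u,u+w)$ and
$(u+w,w)$, whose bases are its two other sides. Start from the petal of the
standard basis $(e_1,e_2)$ and glue to each petal its two children,
indefinitely. The resulting complex is the \textbf{lotus}.

\begin{lemma}\label{lotus}
The natural map from the lotus to $\R^2$ is injective, and no two of its
vertices are proportional.
\end{lemma}

\begin{proof}
The set $R(u,w):=\{au+bw : a,b>0,\ a+b\ge1\}$ contains the three pairwise
disjoint sets
\begin{gather*}
 R(u,u+w)=\{a>b>0,\ a\ge1\},\qquad R(u+w,w)=\{b>a>0,\ b\ge1\},\\
 P(u,w):=\{a,b<1,\ a+b\geq1\}\cup\{u+w\}.
\end{gather*}
So the sets $P(u,w)$ of the various petals are pairwise disjoint, and they
avoid $e_1$ and $e_2$. As $P(u,w)$ consists of the interior, the open base and
the apex of a petal, they account for all the other points of the lotus. This
proves injectivity. The vertices are therefore distinct primitive vectors of
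the first quadrant, and no two of them are proportional.
\end{proof}

Let $W$ be the complete sail containing a half-sail $v(F)$. Its
\textbf{canonical affine realization} maps $v(F)$ affinely onto half of the
first petal, by
\begin{equation}\label{half}
 T(p_D(F))\mapsto e_1,\qquad T(F)\mapsto e_1+e_2,\qquad
 I(F)\mapsto\tfrac12(e_1+e_2).
\end{equation}
It then maps each simple sail of $W$ in turn, affinely, onto the petal based on
the image of its base. Since at most one simple sail is attached along each
side, this identifies $W$ with a part of the lotus, hence with a subset of
$\R^2$. With this identification, every simple sail $v(A)$ of $W$ satisfies
\begin{equation}\label{sum}
 T(A)=T(p_D(A))+T(p_I(A)).
\end{equation}

\section{The two trees inside the kite}\label{trees}

In this section I state Popescu-Pampu's theorem, I prove it, and I illustrate
it on an example.
\medskip

\begin{theorem}[{\cite[Th\'eor\`eme 6.2]{PP11}}]\label{main}
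Let $\cC$ be a finite constellation.
\begin{enumerate}
\item The map $A\mapsto I(A)$ extends to an isomorphism from $\cE(\cC)$ onto
the cordage of $\mathcal{KV}(\cC)$. It matches the curved edges with the free
ropes. It matches the maximal straight segments with the maximal line segments
of the cordage in the canonical affine realizations of the complete sails.
\item The map $A\mapsto T(A)$ extends to an isomorphism from $\cD(\cC)$ onto
the graph formed by the full vertices and the lateral sides of $\cV(\cC)$. The
weight $E_A^2$ is minus the number of pieces containing $T(A)$, the axis being
one of the pieces.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is given by the first two assertions of Proposition \ref{count}. Let
us prove part (1). By Definition \ref{defkite} and Proposition
\ref{count}\,(3), the rope $r(A)$ goes from $I(p_D(A))$ to $I(A)$. It is free
exactly when $A$ is free.

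Consider a complete sail $W\subset\R^2$ other than the axis. Each of its pieces
satisfies $I(A)=\frac12T(A)$, by \eqref{half} or by \eqref{sum}. If $v(A)$ is a
simple sail of $W$, then $v(p_D(A))$ lies in $W$ too. Using \eqref{sum} again,
we get
\begin{equation}\label{rope}
 r(A)=\tfrac12\,[T(p_D(A)),T(A)],\qquad
 I(A)-I(p_D(A))=\tfrac12\,T(p_I(A)).
\end{equation}

Thus multiplication by $2$ sends the starred points and the satellite ropes of
$W$ onto distinct vertices and distinct edges of the complex $W$. They form
therefore an embedded graph. These graphs contain no full vertex, so those of
different complete sails are disjoint, and the free ropes are attached to them
and to $I(O)$ by their ends only. Hence the cordage is a graph with vertices
$I(A)$ and edges $r(A)$, isomorphic to $\cE(\cC)$ as stated.

By \eqref{rope} and Lemma \ref{lotus}, two satellite ropes $r(A)$ and $r(A')$
of $W$ are parallel if and only if $p_I(A)=p_I(A')$. In that case they are
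equal as vectors, so if they are distinct and share an end, one starts where
the other stops. Consequently, two satellite ropes with a common end are
aligned if and only if the corresponding edges of $\cE(\cC)$ are successive and
go straight on. The maximal straight segments therefore correspond to the
maximal line segments.
\end{proof}

\begin{example}\label{ex}
Let $\cC=\{O,A_1,\dots,A_5\}$, where $A_1$ is free and the predecessors are
\[
\begin{array}{c|ccccc}
     & A_1 & A_2 & A_3 & A_4 & A_5\\ \hline
 p_D & O   & A_1 & A_2 & A_3 & A_2\\
 p_I &     & O   & O   & A_2 & A_1
\end{array}
\]
Besides the axis there is one complete sail, shown in Figure \ref{fig}. Its
vertices $T(O),T(A_1),\dots,T(A_5)$ are $(1,0)$, $(1,1)$, $(2,1)$, $(3,1)$,
$(5,2)$, $(3,2)$. The ropes $r(A_2)$ and $r(A_3)$ both have vector
$\frac12T(O)$, and they form the straight segment $A_1A_2A_3$. The ropes
$r(A_4)$ and $r(A_5)$ leave it with the vectors $\frac12T(A_2)$ and
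$\frac12T(A_1)$. The lateral sides of the sail form the chain
$O,A_3,A_4,A_2,A_5,A_1$. Counting pieces, with the axis at $T(O)$, gives the
weights $-4,-2,-1,-4,-1,-3$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=2.2cm]
 \fill[gray!35] (0.5,0.5)--(1,0)--(1,1)--cycle;
 \fill[gray!12] (1,0)--(3,1)--(5,2)--(2,1)--(3,2)--(1,1)--cycle;
 \draw (1,0)--(0.5,0.5)--(1,1)--(1,0)--(2,1);
 \draw (1,1)--(3,1);
 \draw[line width=1.6pt] (1,0)--(3,1)--(5,2)--(2,1)--(3,2)--(1,1);
 \draw[red,thick] (0.5,0.5)--(1.5,0.5)--(2.5,1);
 \draw[red,thick] (1,0.5)--(1.5,1);
 \foreach \a/\b in {1/0,1/1,2/1,3/1,5/2,3/2}
   {\fill (\a,\b) circle (2.2pt);}
 \foreach \a/\b in {0.5/0.5,1/0.5,1.5/0.5,2.5/1,1.5/1}
   {\node[red] at (\a,\b) {\large$\ast$};}
 \node[below] at (1,0) {\small$T(O)$};
 \node[above left] at (1,1) {\small$T(A_1)$};
 \node at (2.6,1.34) {\small$T(A_2)$};
 \node[below right] at (3,1) {\small$T(A_3)$};
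 \node[above] at (5,2) {\small$T(A_4)$};
 \node[above] at (3,2) {\small$T(A_5)$};
 \node[left] at (0.45,0.5) {\small$I(A_1)$};
\end{tikzpicture}
\caption{The complete sail of Example \ref{ex}, with its satellite ropes in red
and the dual graph in bold}
\label{fig}
\end{figure}

\begin{remark}\label{credit2}
The equality $I(A)=\frac12T(A)$ already appears in
\cite[Remarque 5.6 and Section 7]{PP11}, in connection with the Stern--Brocot
tree and with valuations. The edges $[T(p_D(A)),T(A)]$ are those which carry
the Enriques diagram in the lotuses of \cite{GGP20}. By \eqref{rope}, the
straight edges in these two pictures of the diagram differ, inside each
complete sail, by a homothety of ratio $2$.
\end{remark}

\end{document}
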